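\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\oO}{\overline\Omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\title[Boundary Harnack without localization]{Boundary Harnack inequality for the linearized Monge-Amp\`ere equation without localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Le's boundary Harnack inequality and comparison theorem for the linearized Monge-Amp\`ere equation, under the original hypotheses. Apart from the maximum principle, the only result we use is the interior Harnack inequality of Caffarelli and Guti\'errez. Savin's boundary localization theorem, and the theory of boundary sections built on it, are not needed.
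\end{abstract}

\maketitle

\section{Introduction}

We study the boundary behavior of nonnegative solutions of
$$L_\phi u:=-\sum_{i,j=1}^n\Phi^{ij}u_{ij}=0,\qquad \Phi=(\det D^2\phi)(D^2\phi)^{-1},$$
where $\phi$ is a convex function whose Hessian determinant lies between two positive constants. This equation occurs in the study of affine maximal surfaces \cite{TW} and of Abreu's equation \cite{D}; the book \cite{Lbook} gives a general account. The eigenvalues of $\Phi$ are not controlled. Caffarelli and Guti\'errez \cite{CG} showed that the interior Harnack inequality nevertheless holds, once balls are replaced by sections of $\phi$.

At the boundary, the natural statement is the Carleson estimate: a nonnegative solution that vanishes on a piece of the boundary is bounded nearby by its value at one interior point. It goes back to Carleson \cite{Ca} for harmonic functions, and to Caffarelli, Fabes, Mortola and Salsa \cite{CFMS} and Bauman \cite{B} for uniformly elliptic equations. Le \cite{L} proved it for $L_\phi$, together with a comparison theorem. His results were applied to global $W^{1,p}$ estimates in \cite{LN3}; see also \cite{GL}.

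The proof in \cite{L} is the only earlier one that we know. It rests on Savin's localization theorem \cite{S1}, the rescaling and gradient estimates of Le and Savin \cite{LS}, and the engulfing property of Le and Nguyen \cite{LN}. From these it derives inclusion and chain properties of boundary sections and a H\"older estimate for the associated quasi-distance, and then it runs the blow-up argument of \cite{CFMS}.

The proof given here uses none of these results. It starts from the observation that the interior point in the statement already determines the shape of the one boundary section that matters, through the elementary upper bound for the volume of sections. At smaller scales crude power bounds suffice. Let $t$ be the height of that section, $P$ the interior point, and $\bar h(x)$ the height of the largest interior section centered at $x$. We prove two estimates, roughly
$$u(x)\le C\Big(\frac{\bar h(x)}t\Big)^{1/2}\sup u
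\qquad\text{and}\qquad
u(x)\le C\Big(\frac t{\bar h(x)}\Big)^{\gamma/2}u(P).$$
The first comes from one explicit barrier. The second comes from a nested family of sections, all tangent to the boundary at the same point, which is a ready-made Harnack chain. Eliminating $\bar h(x)$ gives the Carleson estimate. The same barrier, with its sign reversed, gives the comparison theorem.

Several ideas are borrowed. Playing polynomial growth against boundary decay is classical; see \cite{CFMS}, the use of Domar's method in \cite{AHL}, and the short proof of De Silva and Savin \cite{DS} in the uniformly elliptic case. The barrier has the form of those in \cite[Sections 5 and 6]{LS}. Sliding coordinates, volume bounds for boundary sections, and the description of tangent sections are used in \cite{S1,S2}. The proof of Lemma~\ref{contact} adapts Caffarelli's interior arguments \cite{C}. The differential inequality that replaces localization, in Step 2 of the proof of Proposition~\ref{barrier}, is in the spirit of Heinz's estimate of strict convexity in the plane \cite{H}.

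Section~\ref{main-sec} contains the statements. Section~\ref{geo-sec} recalls the interior Harnack inequality and proves the volume bound. Tangent sections and the barrier are treated in Section~\ref{bdr-sec}, and the theorems are proved in Section~\ref{proof-sec}.

\section{Statement of the main results}\label{main-sec}

Let $n\ge2$, and let $\Omega\subset\R^n$ be a convex domain such that
\begin{equation}\label{dom}
\Omega\subset B_{1/\rho}(0),\ \text{ and every point of $\p\Omega$ lies on the boundary of a ball $B_\rho(y)\subset\Omega$.}
\end{equation}
Let $\phi\in C^{0,1}(\oO)\cap C^2(\Omega)$ be convex, with
\begin{equation}\label{MA}
0<\lambda\le\det D^2\phi\le\Lambda\quad\text{in }\Omega.
\end{equation}
For $x\in\oO$ we write
$$\ell_x(y)=\phi(x)+\nabla\phi(x)\cdot(y-x),\qquad \phi_x=\phi-\ell_x,\qquad S_\phi(x,h)=\{y\in\oO:\phi_x(y)<h\}.$$
The last hypothesis is quadratic separation on the boundary:
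\begin{equation}\label{sep}
\rho|y-z|^2\le\phi_z(y)\le\rho^{-1}|y-z|^2\quad\text{for all }y,z\in\p\Omega.
\end{equation}

For $z\in\p\Omega$, let $\nu_z$ be the inner unit normal and put $d_z(y)=\nu_z\cdot(y-z)$. This affine function is at least $\dist(y,\p\Omega)$ in $\oO$. The gradient at $z$ has its usual meaning (see \cite[Section 2]{LS}):
\begin{equation}\label{grad}
\phi_z\ge0\text{ in }\Omega,\ \text{ and there is no $a>0$ such that $\phi_z\ge a\,d_z$ in $\Omega$.}
\end{equation}
This is automatic when $\phi$ is differentiable at $z$. As in \cite{L}, solutions are classical.

Fix $c_1>0$. A constant is \emph{universal} if it depends only on $n,\lambda,\Lambda,\rho$ and $c_1$. The letters $c$ and $C$ stand for positive universal constants that may differ at each occurrence.

\begin{theorem}[Boundary Harnack inequality]\label{carl}
Assume \eqref{dom}--\eqref{sep}. There are universal $t_0,M_0>0$ with the following property. Let $x_0\in\p\Omega$ and $0<t\le t_0$, and let $P\in\p S_\phi(x_0,t/4)$ satisfy $\dist(P,\p\Omega)\ge c_1\sqrt t$. If $u\ge0$ is continuous in $S_\phi(x_0,t)$, solves $L_\phi u=0$ in $\Omega\cap S_\phi(x_0,t)$, and vanishes on $\p\Omega\cap S_\phi(x_0,t)$, then
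$$\max_{\overline{S_\phi(x_0,t/2)}}u\le M_0\,u(P).$$
\end{theorem}

\begin{theorem}[Comparison theorem]\label{compa}
In the setting of Theorem~\ref{carl}, let $v>0$ solve $L_\phi v=0$ in $\Omega\cap S_\phi(x_0,t)$. Then
$$\sup_{\Omega\cap S_\phi(x_0,t/2)}\frac uv\le M_0\,\frac{u(P)}{v(P)}.$$
\end{theorem}

\begin{remark}
When $c_1$ depends only on $n,\lambda,\Lambda,\rho$, these are exactly Theorems 2.1 and 2.3 of \cite{L}. There, as here, the point $P$ is part of the hypothesis. That such points exist for all small $t$, if $c_1$ is small, is a separate fact, deduced in \cite{L} from the localization theorem. We neither use nor reprove it.
\end{remark}

\section{Geometry of the Monge-Amp\`ere equation}\label{geo-sec}

\subsection{The interior Harnack inequality}
For $x\in\Omega$, let $\bar h(x)=\min_{\p\Omega}\phi_x>0$. This is the largest $h$ for which $S_\phi(x,h)\subset\Omega$. The following theorem is the one result that we quote.

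\begin{theorem}[{\cite[Theorem 5]{CG}}]\label{CG}
There are $\tau\in(0,1/2)$ and $C$, depending only on $n,\lambda,\Lambda$, such that if $S_\phi(x,h)\subset\subset\Omega$ and $v\ge0$ solves $L_\phi v=0$ in $S_\phi(x,h)$, then
$$\sup_{S_\phi(x,\tau h)}v\le C\inf_{S_\phi(x,\tau h)}v.$$
\end{theorem}

By exhaustion, the theorem holds whenever $h\le\bar h(x)$. It applies in particular to an affine function $f\ge0$ on $S_\phi(x,h)$. If $y\in S_\phi(x,h)$, then $x+\tau(y-x)$ belongs to $S_\phi(x,\tau h)$, and the value of $f$ there is at least $\tau f(y)$. Hence
\begin{equation}\label{aff}
\sup_{S_\phi(x,h)}f\le C\inf_{S_\phi(x,\tau h)}f.
\end{equation}
For an arbitrary affine $f$, applying \eqref{aff} to $\sup_{S_\phi(x,h)}f-f$ gives a universal $\theta<1$ such that
\begin{equation}\label{osc}
\osc_{S_\phi(x,\tau h)}f\le\theta\osc_{S_\phi(x,h)}f.
\end{equation}

\subsection{The volume bound}
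The next lemma is the standard upper bound for the volume of sections (compare \cite[Lemma 5.6]{Lbook}), in the form that we need.

\begin{lemma}\label{vol}
Let $\ell$ be affine, and suppose that $|\phi-\ell|\le h$ on a convex set $K\subset\oO$. If $v_1,\dots,v_n\in K-K$, then $|\det(v_1,\dots,v_n)|\le Ch^{n/2}$.
\end{lemma}

\begin{proof}
Let $V$ be the matrix with columns $v_i$; we may assume that it is invertible. The set $K$ contains a translate of each segment $[0,v_i]$. Averaging these segments, we see that it contains an ellipsoid $y+\frac1{2n}V\overline{B_1}$. The function $\zeta\mapsto(\phi-\ell)(y+\frac1{2n}V\zeta)-3h|\zeta|^2$ is at least $-h$ at $0$ and at most $-2h$ on $\p B_1$. At an interior maximum we have $V^TD^2\phi\,V\le24n^2hI$, so $\lambda(\det V)^2\le(24n^2h)^n$.
\end{proof}

By \emph{coordinates at} $z\in\p\Omega$ we mean orthonormal coordinates $y=(y',y_n)$ with origin $z$ and $y_n=d_z(y)$. In such coordinates $|y|\le2/\rho$ in $\oO$ and $B_\rho(\rho e_n)\subset\Omega$, so that
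\begin{equation}\label{ball}
0\le y_n\le|y|^2/(2\rho)\quad\text{on }\p\Omega.
\end{equation}

\begin{lemma}\label{width}
Use coordinates at $z\in\p\Omega$. Let $h>0$, let $\ell$ be affine, and suppose that $g=\phi-\ell$ satisfies
$$g\ge-h\ \text{ in }\Omega,\qquad g(y)\le N(h+|y|^2)\ \text{ on }\p\Omega.$$
Then the following hold, with $C$ depending also on $N$.
\begin{enumerate}
\item[(i)] If $h\le\rho^2/4$, then $g\le Ch$ on the disc $\Delta_h=\{(y',h/\rho):|y'|\le\sqrt h\}\subset\oO$.
\item[(ii)] If $x,y\in\oO$ and $g(x),g(y)\le h$, then $y_n\le C\sqrt h$ and $|x_ny'-y_nx'|\le Ch$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $g\le C$ on $\p\Omega$, hence in $\oO$ by convexity. If $|y'|\le\sqrt h$, the vertical line through $(y',0)$ enters $\oO$ at a height in $[0,h/\rho]$, where $g\le Ch$. It is still in $\Omega$ at height $\rho$. Convexity along this line gives $g(y',h/\rho)\le Ch$.

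(ii) The bounds are trivial if $h>\rho^2/4$. Otherwise the convex set $K=\{g\le Ch\}$ contains $0$, $x$, $y$ and $\Delta_h$. Thus $K-K$ contains $x$, $y$ and $\sqrt h\,e_i$ for $1\le i\le n-1$. Lemma~\ref{vol}, applied to $y$ and these $n-1$ vectors, gives $y_n\le C\sqrt h$. Applied to $x$, $y$ and all of them except $\sqrt h\,e_j$, it gives $|x_ny_j-y_nx_j|\le Ch$.
\end{proof}

\section{Tangent sections and a barrier}\label{bdr-sec}

From now on $x_0$, $t$ and $P$ are as in Theorem~\ref{carl}, and $t_0\le\rho^2/4$ will be decreased finitely many times. We subtract $\ell_{x_0}$ from $\phi$ and write $S_s=S_\phi(x_0,s)=\{\phi<s\}$. Thus
\begin{equation}\label{norm}
\phi\ge0=\phi(x_0),\qquad\phi(P)=t/4,\qquad d_z(P)\ge c_1\sqrt t\quad\text{for all }z\in\p\Omega.
\end{equation}

\subsection{Tangent sections}
For $z\in\p\Omega$ and $a\ge0$, put
$$T_z(a)=\{y\in\oO:\phi_z(y)<a\,d_z(y)\},\qquad h_z(a)=\max_{\oO}\,(a\,d_z-\phi_z).$$
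The convex sets $T_z(a)$ increase with $a$. The function $h_z$ is convex and, by \eqref{grad}, vanishes only at $0$. It is therefore an increasing homeomorphism of $[0,\infty)$. Lemma~\ref{width}(ii), with $g=\phi_z-a\,d_z$, shows that
\begin{equation}\label{height}
d_z\le C\sqrt{h_z(a)}\quad\text{in }T_z(a).
\end{equation}
By \eqref{sep} and \eqref{ball},
\begin{equation}\label{onbdr}
\phi_z\ge2\rho^2d_z\quad\text{on }\p\Omega.
\end{equation}
So if $0<a\le\rho^2$, the maximum defining $h_z(a)$ is attained at a point $x\in\Omega$, and
\begin{equation}\label{tangent}
\phi_x-\bar h(x)=\phi_z-a\,d_z,\qquad\bar h(x)=h_z(a),\qquad S_\phi(x,\bar h(x))=T_z(a).
\end{equation}

For the converse, call $z\in\p\Omega$ a \emph{contact point} of $x\in\Omega$ if $\phi_x(z)=\bar h(x)$.

\begin{lemma}\label{contact}
Let $z$ be a contact point of $x\in\Omega\cap S_t$. Then \eqref{tangent} holds for some $a>0$. Moreover, for a universal $C_0\ge1$,
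$$\bar h(x)\le C_0t,\qquad\phi(z)\le C_0t,\qquad\osc_{S_\phi(x,\bar h(x))}\ell_x\le C_0t.$$
\end{lemma}

\begin{proof}
Let $h=\bar h(x)$. The affine function $\phi_z-\phi_x+h$ vanishes at $z$ and is at most $\rho^{-1}|y-z|^2$ on $\p\Omega$. Its derivatives tangent to $\p\Omega$ at $z$ therefore vanish, and it equals $a\,d_z$ for some $a$. It is positive at $x$, so $a>0$, and \eqref{tangent} follows.

Put $\ell=\ell_x+h$ and $\e=\sqrt{t/h}$. To prove $h\le Ct$ we bound $\e$ from below, and we may assume $\e<\tau$. Since $\phi\ge0$,
$$F:=\e\ell-\phi\le\e(\ell-\phi)=\e(h-\phi_x).$$
Hence $F\le0$ on $\p\Omega$, and $k:=\max F\le\e h$. On the other hand,
$$F(x)>\e h-t=(1-\e)\e h\ge(1-\e)k.$$
So the maximum is positive and is attained at some $y\in\Omega$. Then $F=k-\phi_y$, $k\le\bar h(y)$, and $x\in S_\phi(y,\tau k)$.

The affine function $f=h-(1-\e)\ell=\phi_x+F$ is positive in $S_\phi(y,k)=\{F>0\}$, and $f(x)\le\e h$. Since $\ell(x_0)\le0$ and $\ell(x)\ge h$, some point $\tilde x$ of the segment $[x_0,x]$ has $\ell(\tilde x)=h/2$. There $\phi(\tilde x)<t<\e h/2$, so $F(\tilde x)>0$; also $f(\tilde x)\ge h/2$. Now \eqref{aff} gives $h/2\le C\e h$, as required.

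Finally, $\ell>\phi\ge0$ in $S_\phi(x,h)$. By \eqref{aff}, $0\le\ell\le C\ell(x)\le Ct$ on the closure of this section. The closure contains $z$, where $\phi=\ell$.
\end{proof}

\subsection{The barrier}

\begin{propo}\label{barrier}
Let $z\in\p\Omega$ satisfy $\phi(z)\le C_0t$. Then $\phi_z\le Ct$ and $d_z\le C\sqrt t$ in $S_t$. Moreover, there is $W\in C(\oO)\cap C^2(\Omega)$ with $L_\phi W\ge0$ such that
\begin{gather}
\tfrac12\phi_z\le W\le\phi_z+C\sqrt t\,d_z\quad\text{in }S_t,\label{W1}\\
|\phi(x)-\phi(y)|^2\le Ct\,\big(W(x)+W(y)\big)\quad\text{for all }x,y\in S_t.\label{W2}
\end{gather}
\end{propo}

\begin{proof}
{\bf Step 1: Sliding.} Use coordinates at $z$. By \eqref{sep} at $x_0$ we have $|x_0|\le C\sqrt t$, and hence
\begin{equation}\label{phibdr}
\phi(y)\le C(t+|y|^2)\quad\text{on }\p\Omega.
\end{equation}
Put $\xi(y)=y'-y_nP'/P_n\in\R^{n-1}$. The linear map $y\mapsto(\xi,y_n)$ has determinant $1$, and $\xi(P)=0$. Since $P_n\ge c_1\sqrt t$, \eqref{ball} gives
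\begin{equation}\label{xibdr}
|\xi(y)|\le|y|+C|y|^2/\sqrt t\quad\text{on }\p\Omega.
\end{equation}
Write
$$\ell_z=\phi(z)+p\cdot\xi-b\,y_n,\qquad p\in\R^{n-1},\ b\in\R.$$
By Lemma~\ref{width}(i), both $\phi$ and $\phi_z$ lie between $0$ and $Ct$ on $\Delta_t$. So $|\ell_z|\le Ct$ there, and $|p|\le s_0\sqrt t/2$ for a universal $s_0>0$. From $\ell_z(P)\le\phi(P)$ we also get $b\ge-C\sqrt t$.

{\bf Step 2: Growth of $\phi$.} We claim that
\begin{equation}\label{growth}
s_0\sqrt t\,|\xi|\le\phi+Ct\quad\text{in }\oO.
\end{equation}
For $0\le s\le s_0$, let
$$H(s)=2t+\max_{\oO}\big(s\sqrt t\,|\xi|-\phi\big).$$
This function is Lipschitz and nondecreasing, and $H(0)=2t$. Fix $s$ at which it is differentiable, and let $y$ attain the maximum. Then $H'(s)=\sqrt t\,|\xi(y)|$. Choose a unit vector $e\in\R^{n-1}$ with $e\cdot\xi(y)=|\xi(y)|$, and put $g=\phi-s\sqrt t\,e\cdot\xi$. We have
$$g\ge-H(s)\ \text{ in }\Omega,\qquad g(y)\le0,\qquad g(P)=t/4\le H(s).$$
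By \eqref{phibdr} and \eqref{xibdr}, $g\le C(t+|\cdot|^2)$ on $\p\Omega$. So Lemma~\ref{width}(ii) applies with $h=H(s)$ and $x=P$, and it gives
$$c_1H'(s)\le P_n|\xi(y)|=|P_ny'-y_nP'|\le CH(s).$$
Integrating, we obtain $H(s_0)\le Ct$, which is \eqref{growth}.

{\bf Step 3: Boundary values.} By \eqref{growth} and the bound for $p$,
$$\phi_z-b\,y_n=\phi-\phi(z)-p\cdot\xi\ge\tfrac12\phi-Ct.$$
Fix a universal $M>C_0$ so that the right side is at least $t$ where $\phi=Mt$, and let $U=\Omega\cap S_{Mt}$. By \eqref{growth}, and by Lemma~\ref{width}(ii) with $g=\phi$,
\begin{equation}\label{box}
|\xi|+y_n\le C\sqrt t\quad\text{in }\overline U.
\end{equation}
Thus $\phi_z\ge c|\xi|^2+b\,y_n$ on $\{\phi=Mt\}$. The rest of $\p U$ lies in $\p\Omega$. There $|y|\le|y-x_0|+|x_0|\le C\sqrt t$, so $|\xi|\le C|y|$ by \eqref{xibdr}, and \eqref{sep} and \eqref{ball} give $\phi_z\ge c|\xi|^2+\rho^2y_n$. Hence, for a universal $\kappa>0$,
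\begin{equation}\label{bv}
\phi_z\ge2\kappa|\xi|^2+\mu\,y_n\quad\text{on }\p U,\qquad\text{where }\mu=\min\{b,\rho^2\}.
\end{equation}

{\bf Step 4: The maximum principle.} Let $q=\kappa|\xi|^2+Ay_n^2$, with the universal constant $A$ chosen so that $\det D^2q=\Lambda$. By the arithmetic-geometric mean inequality,
$$\operatorname{tr}(\Phi D^2q)\ge n(\Lambda\det\Phi)^{1/n}\ge n\det D^2\phi=\operatorname{tr}(\Phi D^2\phi).$$
So $L_\phi(\phi_z-2q)\ge L_\phi(\phi_z-q)\ge0$. By \eqref{box}, there is a universal $B$ with $2Ay_n\le B\sqrt t$ in $\overline U$. Put $\beta=B\sqrt t-\mu$. By \eqref{bv}, the inequality
\begin{equation}\label{lower}
\phi_z+\beta y_n\ge2q
\end{equation}
holds on $\p U$, and hence in $\overline U$ by the maximum principle.

In particular, the convex function $\phi_z+\beta y_n$ has a local minimum at $z$, so it is nonnegative in all of $\Omega$. By \eqref{grad}, $\beta\ge0$; that is, $\mu\le B\sqrt t$. We require $B\sqrt{t_0}<\rho^2$. Then $\mu=b$, and with Step 1 we conclude that $|b|+\beta\le C\sqrt t$.

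Define $W=\phi_z+\beta y_n-q$. Then $L_\phi W\ge0$, and \eqref{lower} gives \eqref{W1} as well as $W\ge q$ in $\overline U\supset S_t$. From the bounds for $p$ and $b$ and from \eqref{box}, we get in $S_t$
$$|\ell_z-\phi(z)|\le C\sqrt{tq}\le Ct,\qquad\text{hence}\qquad\phi_z=\phi-\ell_z\le Ct.$$
Therefore $|\phi-\phi(z)|\le\phi_z+C\sqrt{tq}\le C\sqrt{tW}$ in $S_t$, which implies \eqref{W2}.
\end{proof}

\begin{cor}\label{cor}
Let $z$ be a contact point of $x\in\Omega\cap S_t$, and let $W$ be the barrier at $z$.
\begin{enumerate}
\item[(i)] We have $\phi_x\le Ct$ in $S_t$.
\item[(ii)] If $h_z(a)\le C_0t$, then $a\le\rho^2$, and $W\le C\sqrt t\,d_z\le C\sqrt{t\,h_z(a)}$ in $T_z(a)\cap S_t$.
\item[(iii)] We have $W(x)\le C\sqrt t\,d_z(x)\le C\sqrt{t\,\bar h(x)}$.
\end{enumerate}
\end{cor}

\begin{proof}
Proposition~\ref{barrier} applies at $z$ by Lemma~\ref{contact}. By \eqref{tangent}, $\phi_x\le\phi_z+\bar h(x)$, which gives (i). In (ii) we have $a\,d_z(P)\le\phi_z(P)+h_z(a)\le Ct$. So $a\le C\sqrt t\le\rho^2$ if $t_0$ is small, and the bounds for $W$ follow from \eqref{W1} and \eqref{height}. Part (iii) is the case $T_z(a)=S_\phi(x,\bar h(x))$.
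\end{proof}

\section{Proof of the boundary Harnack inequality}\label{proof-sec}

\subsection{Boundary properties of solutions}
We state three lemmas, deduce the theorems from them, and prove the lemmas in Subsection~\ref{lem-proofs}. The first lemma gives decay at the boundary.

\begin{lemma}\label{decay}
Let $w\in C(S_t)$ solve $L_\phi w=0$ in $\Omega\cap S_t$, with $w\le0$ on $\p\Omega\cap S_t$. Let $0<s<s+r<1$, and suppose that $w\le m$ in $S_{(s+r)t}$, where $m\ge0$. If $x\in\Omega$ has $\phi(x)\le st$ and contact point $z$, then
$$w(x)\le\frac{Cm}{r^2}\,\frac{d_z(x)}{\sqrt t}\le\frac{Cm}{r^2}\Big(\frac{\bar h(x)}t\Big)^{1/2}.$$
\end{lemma}

The other two compare a nonnegative solution with its value at $P$, first away from the boundary and then near it.

\begin{lemma}\label{inside}
Let $v\ge0$ solve $L_\phi v=0$ in $\Omega\cap S_t$, and let $\eta>0$. If $x\in\Omega\cap S_{7t/8}$ and $\bar h(x)\ge\eta t$, then
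$$C_\eta^{-1}v(P)\le v(x)\le C_\eta v(P),$$
where $C_\eta$ depends only on $\eta$ and on universal constants.
\end{lemma}

\begin{lemma}\label{poly}
There is a universal $\gamma>0$ such that every solution $v\ge0$ of $L_\phi v=0$ in $\Omega\cap S_t$ satisfies
$$v(x)\le C\Big(\frac t{\bar h(x)}\Big)^{\gamma/2}v(P)\quad\text{for all }x\in\Omega\cap S_{3t/4}.$$
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{carl}]
Let $m(s)=\sup_{S_{st}}u$ and
$$Q=\sup_{1/2\le s<3/4}\big(\tfrac34-s\big)^{2\gamma}m(s).$$
Since $u$ is continuous on the compact set $\{\phi\le3t/4\}$, $Q$ is finite. Fix $s\in[\frac12,\frac34)$ and put $r=\frac12(\frac34-s)$, so that $m(s+r)\le r^{-2\gamma}Q$. At a point of $\Omega\cap S_{st}$, raise the estimate of Lemma~\ref{decay} to the power $\gamma$ and multiply it by that of Lemma~\ref{poly}. The factors involving $\bar h$ cancel, and we obtain
$$m(s)^{1+\gamma}\le Cr^{-2\gamma}m(s+r)^\gamma u(P)\le Cr^{-2\gamma(1+\gamma)}Q^\gamma u(P).$$
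Hence $Q^{1+\gamma}\le CQ^\gamma u(P)$, and so $Q\le Cu(P)$. In particular,
\begin{equation}\label{58}
u\le Cu(P)\quad\text{in }S_{5t/8}\supset\overline{S_{t/2}}.
\end{equation}
This proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{compa}]
Normalize $v(P)=1$. Let $z$ be a contact point of $x\in\Omega\cap S_{t/2}$, and let $W$ be the barrier at $z$. By \eqref{58} and Lemma~\ref{decay}, $u(x)\le Cu(P)\,d_z(x)/\sqrt t$. So it suffices to prove that
\begin{equation}\label{hopf}
v(x)\ge c\,d_z(x)/\sqrt t.
\end{equation}

By \eqref{W2}, $W+W(x)\ge ct$ on $\Sigma=\{\phi=3t/4\}$. By Corollary~\ref{cor}(iii), we can fix a universal $\eta>0$ such that $\bar h(x)<\eta t$ implies $W\ge ct$ on $\Sigma$. If $\bar h(x)\ge\eta t$, then \eqref{hopf} follows from Lemma~\ref{inside}, because $d_z(x)\le C\sqrt t$. We may therefore assume that $W\ge ct$ on $\Sigma$.

Let $V=E\sqrt t\,d_z-W$. By Corollary~\ref{cor}(iii), we can choose $E$ universal so that $V(x)\ge\sqrt t\,d_z(x)$. Then $L_\phi V\le0$, and $V\le Ct$ in $S_t$. By \eqref{W1} and \eqref{onbdr}, $V\le0$ on $\p\Omega\cap S_t$ provided $E\sqrt{t_0}\le\rho^2$.

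Suppose that $y\in\Omega\cap\Sigma$ and $V(y)>0$. Then $d_z(y)\ge c\sqrt t$. By \eqref{onbdr} and Proposition~\ref{barrier}, $d_z\le C_1t$ on $\p\Omega\cap S_t$ for a universal $C_1$. Lemma~\ref{decay}, applied at $y$ to $w=d_z-C_1t$ with $s=3/4$ and $r=1/8$, gives
$$c\sqrt t\le d_z(y)\le C_1t+C\sqrt{\bar h(y)}.$$
If $t_0$ is small, it follows that $\bar h(y)\ge ct$. Then $v(y)\ge c$ by Lemma~\ref{inside}.

We have shown that $V\le Ct\,v$ on $\Omega\cap\Sigma$ and $V\le0$ on $\p\Omega\cap S_t$. Since $v>0$, the maximum principle gives $V\le Ct\,v$ in $\Omega\cap S_{3t/4}$. At $x$, this yields \eqref{hopf}.
\end{proof}

\subsection{Proofs of the boundary properties}\label{lem-proofs}

\begin{proof}[Proof of Lemma~\ref{decay}]
Let $W$ be the barrier at $z$. By \eqref{W2}, $r^2t\le C(W+W(x))$ on $\{\phi=(s+r)t\}$. Hence
$$w\le\frac{Cm}{r^2t}\,\big(W+W(x)\big)$$
on the boundary of $\Omega\cap S_{(s+r)t}$, and then inside by the maximum principle. Evaluate at $x$ and use Corollary~\ref{cor}(iii).
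\end{proof}

\begin{proof}[Proof of Lemma~\ref{inside}]
Let $y\in\Omega\cap S_{7t/8}$. By Lemma~\ref{contact} and \eqref{osc},
$$\phi=\ell_y+\phi_y\le\phi(y)+C_0(\theta^j+\tau^j)\,t\quad\text{in }S_\phi(y,\tau^j\bar h(y)).$$
For a universal $j$, this section is therefore contained in $S_t$. With $\sigma=\tau^{j+1}$, Theorem~\ref{CG} gives
\begin{equation}\label{local}
C^{-1}v(y)\le v\le Cv(y)\quad\text{in }S_\phi(y,\sigma\bar h(y)).
\end{equation}

We chain \eqref{local} along the segment $[x,P]\subset\Omega\cap S_{7t/8}$. In the rest of the proof, constants may depend on $\eta$. Since $\phi_x(P)\le Ct$ by Corollary~\ref{cor}(i), the point $x+s(P-x)$ lies in $S_\phi(x,\bar h(x))$ for a small constant $s>0$. For every $z\in\p\Omega$, \eqref{aff} gives
$$s\,d_z(P)\le d_z\big(x+s(P-x)\big)\le Cd_z(x).$$
So every $d_z$ is at least $c\sqrt t$ on $[x,P]$. By Corollary~\ref{cor}(iii), $\bar h\ge ct$ on $[x,P]$.

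Divide the segment into $2k$ equal parts. Let $y$ and $\tilde y$ be consecutive division points, with $\tilde y$ nearer to the midpoint. Then $\tilde y$ lies at most a fraction $1/k$ of the way from $y$ to one of the endpoints. By convexity and Corollary~\ref{cor}(i), $\phi_y(\tilde y)\le Ct/k<\sigma\bar h(y)$ if $k$ is a large constant. Now apply \eqref{local} $2k$ times.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{poly}]
Let $\eta\in(0,1)$ be a small universal constant, fixed below. If $\bar h(x)\ge\eta t$, the estimate follows from Lemma~\ref{inside} and the bound $\bar h(x)\le C_0t$. Otherwise, define
$$h_0=\bar h(x),\qquad h_{j+1}=\min\{h_j/(1-\tau),\ \eta t\},$$
and stop at the first $k$ with $h_k=\eta t$. Then $k\le1+C\log(t/h_0)$.

Let $z$ be a contact point of $x$, and define $a_0<\dots<a_k$ by $h_z(a_j)=h_j$. By Corollary~\ref{cor}(ii), $a_k\le\rho^2$. So \eqref{tangent} gives points $y_0=x,y_1,\dots,y_k$ with
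$$T_z(a_j)=S_\phi(y_j,h_j),\qquad\bar h(y_j)=h_j.$$
The largest of these sections, $T=T_z(a_k)$, contains $x$. By Corollary~\ref{cor}(ii) and \eqref{W2},
$$\phi\le\phi(x)+C\eta^{1/4}t<7t/8\quad\text{in }T\cap S_t,$$
once $\eta$ is fixed small. Since $T$ is connected, $T\subset S_{7t/8}$. Thus $v$ is a solution in each of the sections.

By \eqref{tangent},
$$\phi_{y_{j+1}}(y_j)=h_{j+1}+(\phi_z-a_{j+1}d_z)(y_j)<h_{j+1}+(\phi_z-a_jd_z)(y_j)=h_{j+1}-h_j\le\tau h_{j+1}.$$
So Theorem~\ref{CG} gives $v(y_j)\le Cv(y_{j+1})$, while Lemma~\ref{inside} gives $v(y_k)\le Cv(P)$. Hence
$$v(x)\le C^{k+1}v(P)\le C(t/h_0)^{\gamma/2}v(P)$$
for a universal $\gamma>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHL} H. Aikawa, K. Hirata and T. Lundh, Martin boundary points of a John domain and unions of convex sets, \emph{J. Math. Soc. Japan} \textbf{58} (2006), 247--274.

\bibitem{B} P. Bauman, Positive solutions of elliptic equations in nondivergence form and their adjoints, \emph{Ark. Mat.} \textbf{22} (1984), 153--173.

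\bibitem{C} L. A. Caffarelli, Some regularity properties of solutions of Monge Amp\`ere equation, \emph{Comm. Pure Appl. Math.} \textbf{44} (1991), 965--969.

\bibitem{CFMS} L. Caffarelli, E. Fabes, S. Mortola and S. Salsa, Boundary behavior of nonnegative solutions of elliptic operators in divergence form, \emph{Indiana Univ. Math. J.} \textbf{30} (1981), 621--640.

\bibitem{CG} L. A. Caffarelli and C. E. Guti\'errez, Properties of the solutions of the linearized Monge-Amp\`ere equation, \emph{Amer. J. Math.} \textbf{119} (1997), 423--465.

\bibitem{Ca} L. Carleson, On the existence of boundary values for harmonic functions in several variables, \emph{Ark. Mat.} \textbf{4} (1962), 393--399.

\bibitem{DS} D. De Silva and O. Savin, A short proof of boundary Harnack principle, \emph{J. Differential Equations} \textbf{269} (2020), 2419--2429; arXiv:1909.00062.

\bibitem{D} S. K. Donaldson, Interior estimates for solutions of Abreu's equation, \emph{Collect. Math.} \textbf{56} (2005), 103--142.

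\bibitem{GL} C. Gu and N. Q. Le, A Green's function approach to linearized Monge-Amp\`ere equations in divergence form and application to singular Abreu type equations, arXiv:2511.15621.

\bibitem{H} E. Heinz, \"Uber die Differentialungleichung $0<\alpha\le rt-s^2\le\beta<\infty$, \emph{Math. Z.} \textbf{72} (1959), 107--126.

\bibitem{L} N. Q. Le, Boundary Harnack inequality for the linearized Monge-Amp\`ere equations and applications, \emph{Trans. Amer. Math. Soc.} \textbf{369} (2017), 6583--6611; arXiv:1511.01462.

\bibitem{Lbook} N. Q. Le, \emph{Analysis of Monge-Amp\`ere Equations}, Graduate Studies in Mathematics 240, American Mathematical Society, 2024.

\bibitem{LN} N. Q. Le and T. Nguyen, Geometric properties of boundary sections of solutions to the Monge-Amp\`ere equation and applications, \emph{J. Funct. Anal.} \textbf{264} (2013), 337--361.

\bibitem{LN3} N. Q. Le and T. Nguyen, Global $W^{1,p}$ estimates for solutions to the linearized Monge-Amp\`ere equations, \emph{J. Geom. Anal.} \textbf{27} (2017), 1751--1788.

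\bibitem{LS} N. Q. Le and O. Savin, Boundary regularity for solutions to the linearized Monge-Amp\`ere equations, \emph{Arch. Ration. Mech. Anal.} \textbf{210} (2013), 813--836.

\bibitem{S1} O. Savin, Pointwise $C^{2,\alpha}$ estimates at the boundary for the Monge-Amp\`ere equation, \emph{J. Amer. Math. Soc.} \textbf{26} (2013), 63--99.

\bibitem{S2} O. Savin, Global $W^{2,p}$ estimates for the Monge-Amp\`ere equation, \emph{Proc. Amer. Math. Soc.} \textbf{141} (2013), 3573--3578.

\bibitem{TW} N. S. Trudinger and X.-J. Wang, The Bernstein problem for affine maximal hypersurfaces, \emph{Invent. Math.} \textbf{140} (2000), 399--422.

\end{thebibliography}

\end{document}
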